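# Heisenberg scaling of spin squeezing beyond the stability threshold of the dipolar Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contact and dipolar interactions twist the collective spin of a lattice superfluid about two axes, but they also destabilize long spin waves. Static schemes reach the Heisenberg limit by keeping the energy gap $\Delta$ large enough to prevent this. We show that the spin waves may be left unstable. A short block of global rotations, applied halfway through the evolution, reverses their growth while the collective spin keeps squeezing. For the full dipolar Bose-Hubbard ring at unit filling we prove $\xi^2=N^{-1+o(1)}$, in the same leading-order time as the ideal two-mode model. It suffices that $\Delta\gg g(\ln\ln N/\ln N)^2$, where $g$ is the spin-dependent interaction energy. The number of unstable modes may diverge, and the preparation can take less time than $1/\Delta$.

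## I. Introduction

Quantum-enhanced sensors need entangled states of many atoms, prepared faster than they decohere. Spin squeezing is a direct way to make them [1,2]. The phase uncertainty of a Ramsey measurement with $N$ atoms is $\xi/\sqrt N$, where

$$\xi^2=\frac{N\min_\perp \mathrm{Var}\,S_\perp}{|\langle\mathbf S\rangle|^2}\tag{1}$$

and the minimum is over directions perpendicular to the mean spin. One-axis twisting gives $\xi^2\sim N^{-2/3}$. Two-axis counter-twisting (TACT) squeezes exponentially in time and reaches the Heisenberg scaling $\xi^2\sim1/N$ [1,3].

A two-component lattice superfluid realizes one-axis twisting through collisions [4]. Dziurawiec *et al.* [5] showed that dipolar interactions turn this into anisotropic TACT, and predicted Heisenberg scaling in logarithmic time. They kept only the zero-momentum mode, truncated its moment hierarchy, and compared the two-mode model with exact lattice dynamics for ten atoms.

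In a larger system, nonuniform modes become unstable too. The established remedy is a gap that stabilizes all of them [6,7], so that at fixed anisotropy the preparation takes a time at least of order $\ln N/\Delta$. Simulations of spin models show that Heisenberg scaling is lost when this protection fails [7–9], and Ref. [9] identifies Bogoliubov stability as a necessary condition for collective dynamics. With unstable modes present, Ref. [10] finds a tunable exponent between the shot-noise and Heisenberg limits. These results rest on linear theory and numerics. Phase pulses and modulated interactions have been used to suppress spin mixing in spinor condensates [11,12], and collective fields have been optimized numerically for squeezing [13].

In this work we show that, with global pulses, stability is not needed. We refocus every significantly unstable nonuniform mode without refocusing the uniform one, and we prove the Heisenberg exponent for the exact many-body dynamics. In the stable regime no pulse is needed, and the proof establishes the exponent predicted in Ref. [5] without its approximations.

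Section II introduces the models. Section III constructs the pulses from the phase portraits of the modes. Section IV states and proves the scaling law, and Sec. V concludes. The appendices contain three technical estimates.

## II. Lattice model and effective models

We consider the model of Ref. [5] with $N$ bosons on a ring of $N$ sites and $\hbar=1$. Let $a_k$ and $b_k$ annihilate an atom of quasi-momentum $2\pi k/N$, $|k|\le N/2$, with spin along $+y$ and $-y$. Their phases are fixed by $S_z+iS_x=\sum_ka_k^\dagger b_k$. The Hamiltonian is $H=K+W$, with

$$K=\sum_ke_k(a_k^\dagger a_k+b_k^\dagger b_k),\qquad e_k=4J\sin^2\frac{\pi k}{N},$$

$$W=\sum_j\Big[\frac U2\sum_{\sigma=\uparrow,\downarrow}n_{j\sigma}(n_{j\sigma}-1)+U_{\uparrow\downarrow}n_{j\uparrow}n_{j\downarrow}\Big]+\sum_{j\ne l}\frac{\gamma^2}{|j-l|^3}\big(S^z_jS^z_l+S^y_jS^y_l-2S^x_jS^x_l\big).\tag{2}$$

Distances are measured along the ring. The initial state $\psi_0$ has all atoms in the mode $a_0$.

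Define

$$v_k=\gamma^2\sum_{j\ne0}\frac{\cos(2\pi kj/N)}{|j|^3},\qquad g=U-U_{\uparrow\downarrow},\qquad \eta=\frac{3v_0}{g},\qquad \Delta=e_1 .$$

We keep $U>U_{\uparrow\downarrow}\ge0$ and $0<6\zeta(3)\gamma^2\le g$ fixed, so that $0<\eta\le1$. The hopping $J$ is at most polynomial in $N$ and satisfies

$$\nu_N=\sqrt{g/\Delta}\;\frac{\ln\ln N}{\ln N}\longrightarrow0.\tag{3}$$

We will use $e_k\ge(2/\pi)^2\Delta k^2$ and $|v_k-v_0|\le C(k/N)^2\ln N$. Here and below, $C$ denotes constants independent of $N$.

Up to a constant, the $k=0$ terms form the two-mode model of Ref. [5],

$$H_{\rm TMM}=\frac gN\,(S_z^2-\eta S_x^2).\tag{4}$$

With $P_k=(b_k+b_{-k}^\dagger)/2$ and $Q_k=(b_k-b_{-k}^\dagger)/2i$, the Bogoliubov Hamiltonian of the other modes is

$$H_{\rm B}=\sum_{k\ne0}:\!A_kP_kP_{-k}-B_kQ_kQ_{-k}+e_ka_k^\dagger a_k+\frac{u_k}2(a_k+a_{-k}^\dagger)(a_{-k}+a_k^\dagger)\!:\,,\tag{5}$$

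where

$$A_k=e_k+g+v_k-v_0,\qquad B_k=v_0+2v_k-e_k,\qquad u_k=\tfrac12(U+U_{\uparrow\downarrow}+v_k)>0 .$$

The density modes $a_k$ are stable. The spin modes obey

$$\dot P_k=-B_kQ_k,\qquad \dot Q_k=-A_kP_k.\tag{6}$$

For $k=0$, Eq. (6) is the linearized motion of $(S_z,S_x)$. If $B_k>0$, the mode grows at the rate $\lambda_k=\sqrt{A_kB_k}$. Thus $\lambda_0=\sqrt\eta\,g$, and

$$\lambda_k^2=\lambda_0^2-(1-\eta)ge_k-e_k^2+O(1/N)<\lambda_0^2\qquad(k\neq0).$$

Nonuniform modes become unstable when $\Delta$ falls below $\eta g$. For the couplings simulated in Ref. [5], namely $J=1$, $g=5\times10^{-4}$ and $\eta=1$, this happens at about 280 atoms.

From now on we fix $0<\beta<1$ and consider times up to

$$T=\frac{\beta\ln N}{2\lambda_0}.$$

We write $f\lesssim f'$ for $f\le N^{o(1)}f'$. The $o(1)$ is uniform in times, momenta and vectors, but may depend on fixed exponents and expansion orders.

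## III. Phase portraits and refocusing pulses

Describe a line in the phase plane by the angle $\varphi$ modulo $\pi$, with $\tan\varphi=P/Q$. An unstable mode has a saddle point. Its growing direction is $-\phi_k$ and its decaying direction is $+\phi_k$, where $\tan\phi_k=\sqrt{B_k/A_k}$. Equivalently,

$$\cos2\phi_k=\frac{(1-\eta)g+2e_k}{(1+\eta)g}+O(1/N),\qquad 0<\phi_k\le\frac\pi4.\tag{7}$$

An instantaneous global pulse $e^{i\alpha S_y}$ shifts $\varphi$ by $\alpha$ in every spin mode and leaves the density modes unchanged. The choice $\alpha=2\phi_k$ turns growth of mode $k$ into decay. Since the angles (7) differ, the other modes miss their decaying directions and resume growing. This is the temporal counterpart of a Dirac bound state at a phase jump of the mass [14].

Put $\kappa=g\max(\sqrt{\nu_N},1/\ln N)$. Let $p$ be the number of $k\ge1$ with $\lambda_k\ge\kappa$, so that $p\le(\pi/2)\sqrt{g/\Delta}$. In this section we set $\phi_{p+1}=0$ by convention, and define

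$$\delta=\min_{0\le j\le p}(\phi_j-\phi_{j+1}),\qquad \tau_0=\kappa^{-1}\ln(\pi/\delta).$$

Equation (7) and $e_{k+1}-e_k\ge\Delta$ give $\delta\ge C^{-1}\min(\Delta,\kappa)/g$. Hence $\ln(1/\delta)=O(\ln\ln N)$.

The *block* consists of $p+1$ pulses with angles $\alpha_1,\dots,\alpha_{p+1}$, spaced by $\tau_0$ and centered at $T/2$. Its duration is

$$\tau=p\tau_0\le C\sqrt{\nu_N}\,\ln N=o(\ln N).$$

**Lemma 1.** There are angles with $|\alpha_j-2\phi_j|\le\delta/2$ for which the block maps the growing direction of each mode $1\le|k|\le p$ onto its decaying direction, and the growing direction of the mode $k=0$ onto itself.

*Proof.* Under Eq. (6), the ratio $\sin(\varphi+\phi_k)/\sin(\varphi-\phi_k)$ decays as $e^{-2\lambda_kt}$. Take any angles in the stated box and any $0\le k\le p$. Suppose that a line is within $\delta/4$ of $-\phi_k$ just before a pulse $j\ne k$.

After this pulse, its offset from $+\phi_k$ is $2(\phi_j-\phi_k)$ up to an error $3\delta/4$. Therefore $|\sin(\varphi-\phi_k)|\ge\sin\delta$. A time $\tau_0$ later,

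$$|\sin(\varphi+\phi_k)|\le\frac{e^{-2\kappa\tau_0}}{\sin\delta}\le\sin\frac\delta4 ,$$

so the line is again within $\delta/4$ of $-\phi_k$. The same argument applies backward in time to lines near $+\phi_k$.

For $1\le k\le p$, propagate $-\phi_k$ forward from the start of the block to just before pulse $k$. Propagate $+\phi_k$ backward from the end of the block to just after pulse $k$. Let $F_k$ be the second angle minus the first. Then $|F_k-2\phi_k|\le\delta/2$.

For $k=0$, propagate $-\phi_0$ forward to just before the last pulse. Let $F_{p+1}$ be the rotation that returns it to $-\phi_0$. Then $|F_{p+1}|\le\delta/4$.

Thus $F$ maps the box continuously into itself. Brouwer's theorem gives a fixed point $F(\alpha)=\alpha$, which has the required properties. ∎

For example, if $\eta=1$ and $g/4<\Delta<g$, there are two pulses, with nominal angles $\arccos(\Delta/g)$ and $0$.

We allow each applied angle to differ from that of Lemma 1 by up to $N^{-\beta/2}$. Let $M_k(t)$ be the $2\times2$ propagator of Eq. (6), including the pulses. Then

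$$\|M_k(t)\|\lesssim\rho_t:=e^{\lambda_0\min(t,\,T-t)}\qquad(k\ne0,\ e_k\le2g).\tag{8}$$

To prove this, note that the symmetric part of the generator in Eq. (6) is bounded by $Cg$. The block matrix and its inverse therefore have norms at most $e^{Cg\tau}\lesssim1$, and the angle errors change the block matrix by $\lesssim N^{-\beta/2}$.

For $|k|>p$, the evolution before or after the block has norm at most $(1+Ct)e^{\kappa t}\lesssim1$. For $1\le|k|\le p$, use the eigenbasis, whose condition number is $\lesssim1$. Equation (8) is immediate until the block ends. Afterwards, Lemma 1 shows that the component growing both before and after the block is $\lesssim N^{-\beta/2}e^{\lambda_kT}\le1$. The other three components are $\lesssim e^{\lambda_k(T-t)}$. This proves Eq. (8).

The uniform mode spreads over an angle $\varepsilon_t=e^{\lambda_0t}/\sqrt N$ on the Bloch sphere, with $\varepsilon_T=N^{-(1-\beta)/2}$. Refocusing at mid-time ensures that

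$$\varepsilon_t\rho_t\le\varepsilon_T,\qquad \rho_t^2/\sqrt N\le\varepsilon_T\qquad(0\le t\le T).\tag{9}$$

The nonuniform modes shrink as the uniform mode becomes large. We will see that this keeps their mutual coupling small.

## IV. Scaling with the number of atoms

**Theorem.** Assume the conditions of Sec. II, and evolve $\psi_0$ under the full Hamiltonian $H$ with the pulses of Sec. III. Then, at $T=\beta\ln N/(2\sqrt\eta\,g)$,

$$\xi^2(T)=N^{-\beta+o(1)}.\tag{10}$$

This holds uniformly for pulse errors up to $N^{-\beta/2}$. Letting $\beta\to1$ sufficiently slowly gives

$$\xi^2=N^{-1+o(1)}\quad\text{at}\quad T=[1-o(1)]\frac{\ln N}{2\sqrt\eta\,g}.\tag{11}$$

If $\Delta\ge\eta g$, then $p=0$ and $\alpha_1=0$, so no pulse is applied.

Equation (11) follows from Eq. (10) by a diagonal choice of $\beta$. The rest of this section proves Eq. (10).

### A. Separation of the modes

Set $\Lambda=N\varepsilon_T^{1/4}$ and $\theta=\varepsilon_T^{1/8}$. Let $\Pi$ project onto states with no atom at $|k|>\Lambda$. Let $\psi_\Lambda(t)$ be the pulsed evolution under $H_\Lambda=\Pi H\Pi$. The cutoff will be removed at the end.

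Let $n=b_0^\dagger b_0$, and let $m$ count the atoms with $k\ne0$. Omitting the occupation of $a_0$ identifies the physical states with the subspace $n+m\le N$ of $\mathbb C^{N+1}\otimes\mathcal F$. Here $\mathcal F$ is the Fock space of the modes $0<|k|\le\Lambda$. This is the excitation map of Ref. [15], used in the spirit of the rotor/spin-wave separation of Ref. [16].

The first factor carries a spin $N/2$, with $s_y=N/2-n$ and $s_z+is_x=\sqrt{N-n}\,b_0$. From now on $H_{\rm TMM}$ means Eq. (4) written with these operators. Appendix B gives the expansion

$$H_\Lambda=H_0+H_{\rm c},\qquad H_0=H_{\rm TMM}+H_{\rm B}.\tag{12}$$

It holds up to a constant, which we subtract from $W$, and a Taylor remainder of arbitrarily high order in $(n+m+1)/N$. Let $U_0(t,s)$ be the pulsed propagator of $H_0$.

Call the modes $b_k$ with $k\ne0$ and $e_k\le2g$ *soft*. Call all other modes with $k\ne0$ *regular*, including all density modes. Write $m=m_s+m_r$ accordingly, and let $U_s(t)$ be the soft factor of $U_0(t,0)$. Define the weights

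$$w_t=1+ne^{-2\lambda_0t},\qquad G_t=w_t\,(1+m_r)\,U_s(t)(1+m_s)U_s(t)^\dagger .$$

The squeezed and stretched components are $Y=s_z+\sqrt\eta\,s_x$ and $X=s_z-\sqrt\eta\,s_x$. We follow the squeezed component through the pulses using

$$Y_t=e^{-\lambda_0t}\,(1,\sqrt\eta)\,M_0(t)^{-1}(s_z,s_x)^{\mathsf T}.$$

For integer $q\ge0$, define

$$\|\Phi\|_{q,t}=\|G_t^q\Phi\|+\varepsilon_t\|G_t^qY_t\Phi\|.\tag{13}$$

We say that an operator $O(t,s)$ has *size* $\sigma$ if, for every $q$, there is a $q'$ such that

$$\|O\Phi\|_{q,t}\lesssim\sigma\|\Phi\|_{q',s}$$

for all $\Phi$. For an operator acting at one instant, take $s=t$. Sizes multiply under composition. By Eq. (8), a soft creation or annihilation operator has size $\rho_t$.

**Lemma 2.** For $0\le s\le t\le T$, the propagator $U_0(t,s)$ has size 1.

*Proof.* The two-mode factor is treated in Appendix A. The soft weight is invariant by construction.

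A regular mode evolves as $c_k\mapsto\mathsf u c_k+\mathsf v c_{-k}^\dagger$, with $|\mathsf v|\le C/e_k$ on each pulse-free interval. Pulses affect only the spin modes, for which $e_k>2g$. Since $C^{p+2}\lesssim1$, the whole evolution has $|\mathsf u|\lesssim1$ and $|\mathsf v|\lesssim k^{-2}$.

The evolved operator $1+m_r$ is therefore quadratic, with a bounded number-conserving part and square-summable pair coefficients. It changes $m_r$ by at most two and is bounded by $N^{o(1)}(1+m_r)$. Each fixed power of it is thus bounded by $N^{o(1)}$ times the same power of $1+m_r$. ∎

### B. Perturbation series

Let $I_j(t,s)$ be the term of order $j$ in the Dyson series for $H_{\rm c}$ around $U_0$.

**Lemma 3.** The operator $H_{\rm c}$ has size $\sqrt N$, and $I_1(t,s)$ has size $\theta\,(t-s)^{3/4}$.

The proof, in Appendix B, uses Eq. (9). To bound higher orders we use the dyadic argument of Young and Lyons [17].

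For $j\ge2$, classify the $j$ ordered integration times by the smallest dyadic subinterval $[a,b]$ of $[s,t]$ that contains them all. With $c=(a+b)/2$, this gives the identity

$$I_j(t,s)=\sum_{[a,b]}\sum_{i=1}^{j-1}U_0(t,b)\,I_{j-i}(b,c)\,I_i(c,a)\,U_0(a,s).$$

There are $2^\ell$ intervals of length $2^{-\ell}(t-s)$. The sum $\sum_\ell2^{\ell(1-3j/4)}$ converges for $j\ge2$. By induction, $I_j(t,s)$ has size $\theta^j(t-s)^{3j/4}$.

Put $\Psi(t)=\sum_{j=0}^rI_j(t,0)\psi_0$, where $I_0=U_0$. Since $\|\psi_0\|_{q,0}\le C$, we have $\|\Psi(t)\|_{q,t}\lesssim1$ for every $q$. This vector solves the Schrödinger equation for $H_0+H_{\rm c}$ with residual $-H_{\rm c}I_r\psi_0$, of norm $\lesssim\sqrt N\theta^r$.

The operator $(n+m+1)/N$ has size $\varepsilon_T^2$. Hence the Taylor remainder and the unphysical part of $\Psi$ are smaller than any prescribed power of $N$ when the expansion order is high enough. Since $\theta$ is a negative power of $N$, Duhamel's formula and unitarity show that $\|\psi_\Lambda-\Psi\|$ can also be made smaller than any prescribed power of $N$.

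Bounds on $\Psi$ therefore transfer to $\psi_\Lambda$ for every operator of polynomial norm on the physical space. In particular,

$$\|(1+m_r)^q\psi_\Lambda\|\lesssim1,\qquad \|n^q\psi_\Lambda\|\lesssim e^{2q\lambda_0t},\qquad \|m\psi_\Lambda\|\lesssim\rho_t^2.\tag{14}$$

Using Eq. (A3) to pass from $Y_T$ to $Y$, we also obtain

$$\|Y\psi_\Lambda(T)\|\lesssim1/\varepsilon_T.\tag{15}$$

**Lemma 4.** The exact state satisfies $\|\psi(T)-\psi_\Lambda(T)\|\lesssim N\Lambda^{-2}=N^{-1}\varepsilon_T^{-1/2}$.

This is proved in Appendix C.

### C. The squeezing parameter

The total spin is

$$S_z+iS_x=\sqrt{N-n-m}\,b_0+\sum_{k\ne0}a_k^\dagger b_k .$$

For $n\le N/2$, it differs from $s_z+is_x$ by an operator bounded by $C(1+m)$. The region $n>N/2$ is negligible by Eq. (14). At the final time $\rho_T=1$, and each spin component has norm $N/2$. Equations (14) and (15) and Lemma 4 therefore give

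$$\|(S_z+\sqrt\eta\,S_x)\psi(T)\|\lesssim1/\varepsilon_T,\qquad \|S_{x,z}\psi(T)\|\lesssim N\varepsilon_T,\qquad \langle S_y\rangle=\frac N2[1-o(1)].$$

The rotation $e^{i\pi S_y}$ commutes with $H$ and with the pulses, so $\langle S_x\rangle=\langle S_z\rangle=0$. The first bound then yields

$$\xi^2\lesssim\frac1{N\varepsilon_T^2}=N^{-\beta}.$$

The second bound and the uncertainty relation imply $\min_\perp\mathrm{Var}\,S_\perp\ge N^{-o(1)}\varepsilon_T^{-2}$. This is the matching lower bound and completes the proof. ∎

## V. Conclusions

The dipolar Bose-Hubbard ring reaches the Heisenberg exponent even when many of its nonuniform modes are unstable. The interactions stay on throughout, and the only controls are rotations about the mean spin. For any fixed $\Delta/g>0$, a fixed number of pulses suffices, and the leading-order time equals that of ideal anisotropic TACT.

Gap protection requires $J$ to be at least of order $gN^2$. Refocusing requires only

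$$J\gg gN^2\left(\frac{\ln\ln N}{\ln N}\right)^2 .$$

Equivalently, at a given hopping it shortens the preparation by a factor $(\ln N)^{2-o(1)}$. For example, $\Delta=g(\ln N)^{-3/2}$ gives $T\Delta\to0$.

The result has limits. It fixes the exponent of $\xi^2$ but does not show that $N\xi^2$ stays bounded. It assumes an ideal initial condensate, instantaneous pulses and no loss. The hopping must still grow almost as $N^2$. Heuristically this is unavoidable in a time of order $\ln N/g$, because spin waves of speed $\sqrt{Jg}$ must cross the ring. That estimate matches Eq. (3) up to the factor $\ln\ln N$, but we have not proved it as a lower bound.

## Appendix A: Two-mode estimates

Let $V(t,s)$ be the pulsed propagator of $H_{\rm TMM}$. The spin algebra gives exactly

$$i[H_{\rm TMM},X]=\frac{\lambda_0}N\{s_y,X\},\qquad i[H_{\rm TMM},Y]=-\frac{\lambda_0}N\{s_y,Y\},$$

$$i[H_{\rm TMM},n]=-\frac{(1+\eta)g}N\{s_x,s_z\}.\tag{A1}$$

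### 1. Growth of $n$

A *word* of length $l$ is a product of $l$ factors $X/\sqrt N$ or $Y/\sqrt N$. The commutator of $n$ with a word is a linear combination of words of the same length. For a word $\omega$, moving all factors $n$ and $s_y$ to the left gives

$$i[H_{\rm TMM},n^j\omega]=l'\lambda_0\frac{2s_y}N\,n^j\omega+\frac1Nn^j\omega'+\sum_{i<j}n^i\omega_i''.$$

Here $|l'|\le l$, while $\omega'$ and $\omega_i''$ are bounded combinations of words of lengths $l$ and $l+2$.

Let $\mu_{j,l}(t)$ be the maximum of $\|n^j\omega V(t,s)\Phi\|$ over words of length $l$. Since $\|2s_y/N\|=1$, between pulses we have

$$\dot\mu_{j,l}\le(l\lambda_0+C/N)\mu_{j,l}+C\sum_{i<j}\mu_{i,l+2}.$$

Initially $\mu_{j,l}(s)\le C\|(n+1)^{j+l/2}\Phi\|$. Induction on $j$ yields

$$\mu_{j,l}(t)\le Ce^{(2j+l)\lambda_0t}\|w_s^{j+l/2}\Phi\| .$$

Now take $l=0$. Pulses commute with $n$, and $C^{p+2}\lesssim1$. Hence, for all $s\le t$,

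$$\|w_t^qV(t,s)\Phi\|\lesssim\|w_s^q\Phi\|.\tag{A2}$$

### 2. The squeezed component

Before the block, $Y_t=Y$. Inside it, the coefficients of $Y_t$ are $\lesssim1$.

The row vector defining $Y_t$ annihilates the transported growing direction. By Lemma 1, the block restores that direction up to an angle $\lesssim N^{-\beta/2}$. After the block, the coefficient of $Y$ is constant and that of $X$ decays at rate $2\lambda_0$. Thus

$$Y_t=cY+c'_tX,\qquad |c|^{\pm1}\lesssim1,\qquad |c'_t|\lesssim e^{-2\lambda_0t}.\tag{A3}$$

Pulses transport $Y_t$ exactly. Between pulses, Eq. (A1) gives

$$\partial_tY_t+i[H_{\rm TMM},Y_t]=-\lambda_0Y_t+\frac1N\{n,Z_t\}.$$

Here $Z_t$ is linear in $s_x,s_z$ with coefficients $\lesssim1$. Outside the block, $Z_t=\lambda_0Y_t-2\lambda_0c_t'X$, with $c_t'=0$ before it. Duhamel's formula reads

$$\varepsilon_tY_tV(t,s)=\varepsilon_sV(t,s)Y_s+\int_s^t\varepsilon_uV(t,u)\frac{\{n,Z_u\}}N V(u,s)\,du .$$

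Put $y_q(t)=\varepsilon_t\|w_t^qY_tV(t,s)\Phi\|$. Up to powers of $w_u$, we may bound $n/N$ by $\varepsilon_u^2$, and $s_x,s_z$ by $N\varepsilon_u$.

Inside the block, the integrand is therefore of order $N\varepsilon_u^4\lesssim\varepsilon_T^2$, because $u=T/2+o(\ln N)$. Outside it, write $\{n,Y_u\}=2nY_u+[Y_u,n]$. The first term contributes $\varepsilon_u^2y_{q+1}(u)$. The commutator and the $c_u'$ term are both of order $\varepsilon_u^2$. Using Eq. (A2), we find

$$y_q(t)\lesssim y_q(s)+\|w_s^{q+2}\Phi\|+\varepsilon_T^2\sup_{s\le u\le t}y_{q+1}(u).$$

Iterate this a fixed number $r$ of times, with $N\varepsilon_T^{2r}\le1$. Finish with the crude bound $y_q(u)\lesssim N\|w_s^{q+1}\Phi\|$. The result is

$$y_q(t)\lesssim y_{q'}(s)+\|w_s^{q'}\Phi\|$$

for some $q'$. Together with Eq. (A2), this proves the two-mode part of Lemma 2.

## Appendix B: Coupling between the modes

### 1. Expansion

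In momentum space, $W$ is $1/N$ times a momentum-conserving sum of normal-ordered quartic monomials with bounded coefficients. Under the excitation map, each $a_0$ or $a_0^\dagger$ becomes a square root of $N-n-m+O(1)$. Also $b_0=(N-n)^{-1/2}(s_z+is_x)$.

Expand these square roots in $n/N$, $m/N$ and $1/N$, keeping the terms without nonzero modes exact. At order $r$, the remainder is bounded by $N^C$ times powers of $(n+m+1)/N$ of order at least $r$, with an exponent $C$ independent of $r$. This follows from Taylor's theorem for $n+m\le N/2$ and from polynomial bounds elsewhere.

Every resulting term has the form

$$N^{1-l/2}f\otimes O.\tag{B1}$$

The factor $f$ is a monomial of degree $d$, where $s_x/N$ and $s_z/N$ have degree one, and $n/N$ and $1/N$ have degree two. The factor $O$ contains $l$ operators of nonzero modes, with $m$ counting as two.

Momentum conservation excludes $l=1$. Symmetry under $b\mapsto-b$ makes $d$ plus the number of $b$ operators in $O$ even. The terms with $l=0$ give $H_{\rm TMM}$ and a constant. Together with $K$, those with $(l,d)=(2,0)$ give $H_{\rm B}$. The rest form $H_{\rm c}$.

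The monomial $f$ has size $\varepsilon_t^d$. Indeed, $[Y_t,f]$ has degree at least $d-1$, and the prefactor in Eq. (13) supplies the missing $\varepsilon_t$. By Eq. (A1), commutation with $H_{\rm TMM}$ does not lower the degree.

We group $H_{\rm c}$ into $N^{o(1)}$ terms. In each, $O$ is a product of $l_s$ soft operators, a power of $m_r$, and at most one sum of regular operators with fixed total momentum.

Such a sum is the second quantization of a map between spaces of at most two particles. Up to powers of $1+m_r$, it is bounded by the norm of that map. The Schur test gives:

| Regular factor | Size |
|---|---|
| A single operator, or $\sum c^\dagger c$ | $1$ |
| $\sum c^\dagger c^\dagger$, $\sum c^\dagger c^\dagger c$, or their adjoints | $\sqrt\Lambda$ |
| $\sum c^\dagger c^\dagger cc$ | $\Lambda$ |

### 2. Proof of Lemma 3

Apart from its regular factor, a term of $H_{\rm c}$ has size

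$$N^{1-l/2}\varepsilon_t^d\rho_t^{l_s}\le\varepsilon_T.\tag{B2}$$

The inequality follows from Eq. (9) in each case:

- If $l=2$ and $d=1$, parity gives $l_s\le1$, so the bound is $\varepsilon_t\rho_t$.
- If $l=2$ and $d\ge2$, the bound is $(\varepsilon_t\rho_t)^2$.
- If $l=3$ and $d=0$, parity gives $l_s\le2$, so the bound is $\rho_t^2/\sqrt N$.
- If $l=3$ and $d\ge1$, the bound is $(\varepsilon_t\rho_t)(\rho_t^2/\sqrt N)$.
- If $l\ge4$, the bound is $(\rho_t^2/\sqrt N)^2$.

A sum of three or four regular operators comes with a factor $N^{-1/2}$ or $N^{-1}$, and each further operator with a factor $N^{-1/2}$. Such terms have size at most $\sqrt{\Lambda/N}=\theta$. The same holds for a pair sum multiplied by $m_r/N$. All terms bounded so far contribute at most $\theta(t-s)$ to $I_1$.

It remains to treat $F\mathcal C$ and its adjoint, where

$$\mathcal C=\sum_k\beta_k\,c_k^\dagger c'^\dagger_{k_0-k},\qquad |\beta_k|\le C .$$

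The factor $F$ acts only on the uniform and soft modes. Both $F$ and $[H_0,F]$ have size $\varepsilon_T$. In particular, $H_{\rm c}$ has size at most $\sqrt N$.

Consider a pulse-free interval of length $h\le1$, and split $\mathcal C$ at $|k|=\mu=h^{-1/2}$. The lower part has size $\sqrt\mu$. The upper part equals $[K,\mathcal D]$, where

$$\mathcal D=\sum_{|k|>\mu}\frac{\beta_k}{e_k+e_{k_0-k}}\,c_k^\dagger c'^\dagger_{k_0-k}$$

has size $\mu^{-3/2}$.

The commutator $[H_{\rm B}-K,\mathcal D]$ has size 1. It consists of a pair sum with square-summable coefficients, a sum $\sum c^\dagger c$ with coefficients $\lesssim1$, and a constant bounded by $C\sum_{k\neq0}1/e_k$. Consequently,

$$F[K,\mathcal D]=[H_0,F\mathcal D]+(\text{terms of size }\varepsilon_T).$$

In $I_1$, the commutator is a total time derivative and gives only boundary terms. The contribution of $F\mathcal C$ therefore has size

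$$\varepsilon_T\big(h\sqrt\mu+\mu^{-3/2}+h\big)\le3\varepsilon_Th^{3/4}.$$

The adjoint is treated identically. Any interval in $[0,T]$ splits into $N^{o(1)}$ pulse-free pieces of length at most one. This proves Lemma 3. ∎

## Appendix C: Removal of the momentum cutoff

We work in the full $N$-atom space, with the modes $|k|>\Lambda$ included in $m_r$. All estimates below hold with any fixed power of $1+m_r$ on the left and a higher power on the right.

Bound each uniform or soft operator by $\sqrt{N+2}$, and use the table of Appendix B with $\Lambda$ replaced by $N$. Terms of $W$ containing $0,1,2,3,4$ regular operators are then $\lesssim N,\sqrt N,\sqrt N,1,1$, respectively. With $\Pi^\perp=1-\Pi$, this gives

$$W\lesssim N,\qquad \Pi^\perp W\Pi,\ \Pi W\Pi^\perp\lesssim\sqrt N,\qquad K^{-1}\Pi^\perp\lesssim\Lambda^{-2}.\tag{C1}$$

We also need

$$\|(1+m_r)^q\dot\psi_\Lambda\|\lesssim\sqrt N.\tag{C2}$$

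At $t=0$ and throughout the block, $H_\Lambda-K$ has size $e^{2\lambda_0t}+\rho_t^2+\sqrt N\lesssim\sqrt N$. The norm $\|H_\Lambda\psi_\Lambda\|$ is conserved between pulses, and initially $K\psi_0=0$. Pulses commute with $K$, so each changes this norm by $\lesssim\sqrt N$. This proves Eq. (C2) for $q=0$.

For every fixed $j$, Eq. (14) gives $\|(1+m_r)^{jq}\dot\psi_\Lambda\|\lesssim N^C$, with $C$ independent of $j$. Hölder's inequality with arbitrarily large $j$ then proves Eq. (C2) for general $q$.

Between pulses, define

$$\zeta_1=-K^{-1}\Pi^\perp W\psi_\Lambda,\qquad \zeta_2=-K^{-1}\Pi^\perp W\zeta_1 .$$

Their norms are $\lesssim N^{1/2}\Lambda^{-2}$ and $\lesssim N^{3/2}\Lambda^{-4}$. Direct substitution gives

$$(i\partial_t-H)(\psi_\Lambda+\zeta_1+\zeta_2)=i\dot\zeta_1+i\dot\zeta_2-\Pi W\zeta_1-W\zeta_2 .$$

By Eqs. (C1) and (C2), the right-hand side has norm

$$\lesssim N\Lambda^{-2}+N^{5/2}\Lambda^{-4}\lesssim N\Lambda^{-2},$$

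because $\Lambda\ge N^{7/8}$. Apply Duhamel's formula on each of the $p+2$ pulse-free intervals, and remove the two correctors at their endpoints. Both $p$ and $T$ are $N^{o(1)}$, so the total error is $\lesssim N\Lambda^{-2}$. This proves Lemma 4. ∎

## References

[1] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).

[2] D. J. Wineland, J. J. Bollinger, W. M. Itano, and D. J. Heinzen, Phys. Rev. A **50**, 67 (1994).

[3] D. Kajtoch and E. Witkowska, Phys. Rev. A **92**, 013623 (2015).

[4] M. Płodzień, M. Kościelski, E. Witkowska, and A. Sinatra, Phys. Rev. A **102**, 013328 (2020).

[5] M. Dziurawiec, T. Hernández Yanes, M. Płodzień, M. Gajda, M. Lewenstein, and E. Witkowska, arXiv:2208.04019.

[6] N. U. Koyluoglu *et al.*, arXiv:2506.16973.

[7] S. Bahamnia, S. Chaudhary, A. Duha, and T. Bilitewski, arXiv:2610.02314.

[8] A. Duha, S. E. Begg, and T. Bilitewski, arXiv:2503.11802.

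[9] A. Duha and T. Bilitewski, arXiv:2605.13969.

[10] A. Duha, L. Cartwright, and T. Bilitewski, arXiv:2611.35113.

[11] T. M. Hoang *et al.*, arXiv:1209.4363.

[12] W. Zhang, B. Sun, M. S. Chapman, and L. You, arXiv:1001.1035.

[13] A. Li, L.-N. Wu, and L. You, arXiv:2603.29737.

[14] R. Jackiw and C. Rebbi, Phys. Rev. D **13**, 3398 (1976); J. Goldstone and F. Wilczek, Phys. Rev. Lett. **47**, 986 (1981).

[15] M. Lewin, P. T. Nam, S. Serfaty, and J. P. Solovej, Commun. Pure Appl. Math. **68**, 413 (2015).

[16] T. Roscilde, T. Comparin, and F. Mezzacapo, Phys. Rev. Lett. **131**, 160403 (2023).

[17] L. C. Young, Acta Math. **67**, 251 (1936); T. Lyons, Rev. Mat. Iberoam. **14**, 215 (1998).
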